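\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Htil}{\widetilde H^s}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E_s}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\title[A barrier proof for the inverse fractional obstacle problem]
{A Barrier Proof of Uniqueness in the Inverse Obstacle Problem for the
Fractional Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Uhlmann and Zimmermann proved that the nonnegative potential $q$ in the
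obstacle problem for $(-\Delta)^s+q$ is determined by countably many exterior
measurements, provided that $s\ge1/4$ or that the potentials are continuous.
We give a short and elementary proof. Its main point is that any test function
in the domain becomes a subsolution after adding a large multiple of a
nontrivial nonnegative exterior datum. Small perturbations of the obstacle can
therefore serve as barriers, and the noncontact set never has to be studied.
The one unique continuation statement that we need is proved from the
Weierstrass approximation theorem. The argument covers all bounded nonnegative
potentials for every $0<s<1$, and it uses one measurement, whose amplitude
exceeds an explicit threshold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An exterior datum for a nonlocal equation acts directly on every point of the
domain. For the fractional Schr\"odinger operator
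\[
  L_q:=(-\Delta)^s+q,\qquad 0<s<1,
\]
this can be read off from the formula
\begin{equation}\label{eq:singular}
  (-\Delta)^su(x)=c_{n,s}\operatorname{p.v.}\int_{\R^n}
  \frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy,
\end{equation}
in which $c_{n,s}>0$ normalizes the symbol to $|\xi|^{2s}$. A nonnegative bump
placed outside a bounded set acts inside it as a uniformly positive source.
In this note we use that fact to simplify the uniqueness proof for an inverse
obstacle problem.

Consider a bounded open set $\Omega\subset\R^n$ with exterior
$\Omega_e=\R^n\setminus\overline\Omega$, an obstacle
$\psi\in C_c^\infty(\Omega)$, and a potential $0\le q\in L^\infty(\Omega)$. The
obstacle state $u$ with exterior datum $f$ minimizes the energy of $L_q$ among
the functions that equal $f$ outside $\Omega$ and lie above $\psi$ in $\Omega$.
One wishes to find $q$ from the nonlinear Dirichlet-to-Neumann (DN) map
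\[
  \Lambda_{q,\psi}(f):=(-\Delta)^su|_{\Omega_e}.
\]
The main theorem of Uhlmann and Zimmermann \cite[Theorem~5.5]{UZ26} reads as
follows. If $W_1,W_2\subset\Omega_e$ are nonempty and open and
$0\le f_0\in C_c^\infty(W_1)$ is nontrivial, then
\begin{equation}\label{eq:main}
  \Lambda_{q_1,\psi}(tf_0)|_{W_2}=\Lambda_{q_2,\psi}(tf_0)|_{W_2}
  \quad\forall t\in\mathbb Q_+
  \qquad\Longrightarrow\qquad q_1=q_2,
\end{equation}
provided that $s\ge1/4$ or that both potentials are continuous.

Their proof, which is the only earlier one we know, adapts the
single-measurement argument of Ghosh, R\"uland, Salo, and Uhlmann \cite{GRSU20}
for the linear equation. Antilocality \cite{GSU20} shows that the two states
coincide, and then $(q_1-q_2)u=0$ on the noncontact set $\{u>\psi\}$. Most of
the work goes into this set. The equation is localized to it by capacitary
arguments. Its openness is derived from a Lewy--Stampacchia inequality, an
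$L^\infty$ bound, and H\"older regularity. A second use of unique continuation,
from sets of positive measure when the potentials are rough, permits division
by $u$. Finally, the strong maximum principle \cite{JW19} shows that the
noncontact sets for $t\in\mathbb Q_+$ cover almost all of $\Omega$.

We keep the first step and replace all the others by one comparison. By
\eqref{eq:singular}, we have $L_qf_0\le-\gamma$ in $\Omega$ for an explicit
$\gamma>0$. Testing the variational inequality once, we find that the state $u$
with datum $tf_0$ satisfies
\begin{equation}\label{eq:idea}
  \phi\in C_c^\infty(\Omega),\quad L_q\phi\le t\gamma\ \text{ in }\Omega
  \qquad\Longrightarrow\qquad u\ge\phi\ \text{ in }\Omega.
\end{equation}
Now let $t\gamma>\|L_q\psi\|_{L^\infty(\Omega)}$, let
$0\le\varphi\in C_c^\infty(\Omega)$, and let $\eps>0$ be small. The choice
$\phi=\psi+\eps\varphi$ shows that $u\pm\eps\varphi$ are both admissible, so
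that $L_qu=0$ in the whole of $\Omega$. The choice $\phi=\eps\varphi$ shows
that $u>0$ almost everywhere, so that we may divide by $u$. This gives
\eqref{eq:main} for every $s\in(0,1)$ without any continuity assumption, and a
single amplitude $t$ suffices; see Theorems~\ref{thm:single}
and~\ref{thm:global}. No regularity theorem, maximum principle, or unique
continuation theorem is quoted in the proof.

Several ingredients have earlier sources. Scaling a nonnegative datum is the
idea of \cite{UZ26}, where the state is compared with the unconstrained
solution by the same classical truncation that we use. Subsolutions built from
a bump and a distant positive mass are a familiar device in proofs of nonlocal
strong maximum principles; see \cite{JW19}. Positivity of the state is used to
identify a coefficient from one measurement in, for example, \cite{DRR26}.
Antilocality goes back to M.~Riesz \cite{Rie38}. Our contribution is to take
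the perturbed obstacle itself as the barrier, so that \eqref{eq:idea} yields
the equation and the positivity together. We do not reprove the intermediate
results of \cite{UZ26} on sign-changing data and rough obstacles, since
\eqref{eq:main} does not require them.

Section~\ref{sec:obstacle} sets up the direct problem, and
Section~\ref{sec:ucp} proves the unique continuation lemma.
Section~\ref{sec:barrier} establishes \eqref{eq:idea}.
Section~\ref{sec:recovery} contains the uniqueness theorems and ends with an
example showing that large amplitudes are necessary.

\section{The obstacle problem}\label{sec:obstacle}

This section contains only definitions and standard facts. Throughout, $n\ge1$,
$0<s<1$, the set $\Omega\subset\R^n$ is nonempty, bounded, and open, and
$\psi\in C_c^\infty(\Omega)$. Functions are real-valued. A \emph{potential} is
a function $q\in L^\infty(\Omega)$ with $q\ge0$ a.e.

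\subsection{Functional-analytic setup}

We use the forms
\begin{align*}
  \E(u,v)&:=\frac{c_{n,s}}2\iint_{\R^n\times\R^n}
  \frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{n+2s}}\,dx\,dy,\\
  \B_q(u,v)&:=\E(u,v)+\int_\Omega quv\,dx
\end{align*}
on the Hilbert space $H^s(\R^n)$, normed by
$(\|u\|_{L^2}^2+\E(u,u))^{1/2}$. The closure of $C_c^\infty(\Omega)$ in this
space is denoted by $\Htil(\Omega)$. Its elements vanish a.e.\ outside
$\Omega$.

If $\phi\in C_c^\infty(\R^n)$, then $|\xi|^{2s}\widehat\phi\in L^1\cap L^2$.
Hence $(-\Delta)^s\phi$ is bounded, and the Fourier description of $\E$
\cite[Section~3]{DNPV12} gives
\begin{equation}\label{eq:parts}
  \E(\phi,v)=\int_{\R^n}v\,(-\Delta)^s\phi\,dx,\qquad v\in H^s(\R^n).
\end{equation}
For $w\in\Htil(\Omega)$, restricting the double integral to $x\in\Omega$ and
$|x-y|>\diam\Omega$ gives $\E(w,w)\ge c\|w\|_{L^2}^2$ with
$c=c(n,s,\Omega)>0$. Thus $\B_q$ is an equivalent inner product on
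$\Htil(\Omega)$. We write $z_+=\max(z,0)$.

\begin{lemma}[Positive parts]\label{lem:positive-part}
Let $q$ be a potential and $z\in\Htil(\Omega)$. Then $z_+\in\Htil(\Omega)$. If
moreover $\B_q(z,z_+)\le0$, then $z\le0$ a.e.
\end{lemma}

\begin{proof}
For real $a,b$ one has $(a_+-b_+)^2\le(a-b)(a_+-b_+)\le(a-b)^2$. Consequently,
\[
  \|v_+\|_{H^s}\le\|v\|_{H^s},\qquad \B_q(v_+,v_+)\le\B_q(v,v_+)
  \qquad\text{for }v\in H^s(\R^n).
\]
Let $z_k\in C_c^\infty(\Omega)$ converge to $z$ in $H^s$. Each $(z_k)_+$ has
compact support in $\Omega$, so it belongs to $\Htil(\Omega)$ by mollification.
These functions are bounded in $\Htil(\Omega)$ and converge to $z_+$ in $L^2$.
Passing to a weakly convergent subsequence gives $z_+\in\Htil(\Omega)$. If
$\B_q(z,z_+)\le0$, then $\B_q(z_+,z_+)\le0$, and so $z_+=0$.
\end{proof}

\subsection{Well-posedness and the DN map}

For $f\in C_c^\infty(\Omega_e)$, the admissible set is
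\[
  \K_{f,\psi}:=\{v\in f+\Htil(\Omega):\ v\ge\psi\text{ a.e.\ in }\Omega\}.
\]
It does not depend on the potential. The \emph{obstacle state} for the
potential $q$ is the function $u\in\K_{f,\psi}$ with
\begin{equation}\label{eq:vi}
  \B_q(u,v-u)\ge0\qquad\text{for all }v\in\K_{f,\psi}.
\end{equation}
It exists and is unique. Indeed, $\K_{f,\psi}-f$ is a closed convex subset of
$\Htil(\Omega)$ containing $\psi$, and \eqref{eq:vi} says that $u-f$ is the
$\B_q$-projection onto this set of the Riesz representative of
$-\B_q(f,\cdot)$. The DN map is given by
\[
  \langle\Lambda_{q,\psi}(f),\varphi\rangle:=\E(u,\varphi),
  \qquad\varphi\in C_c^\infty(\Omega_e).
\]

\begin{remark}[Agreement of the definitions]
In \cite{UZ26}, where $n\ge2$, the inequality $v\ge\psi$ is required of the
quasicontinuous representative of $v$ outside a set of $H^s$-capacity zero.
This defines the same admissible set. Sets of capacity zero are Lebesgue null,
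which gives one inclusion. For the other, recall that outside a set of capacity
zero the representative is the limit of the averages of $v$ over shrinking
balls \cite[Theorem~6.2.1]{AH96}. Since $\Omega$ is open and $\psi$ is
continuous, averaging the a.e.\ inequality shows that this limit is at least
$\psi$ wherever it exists in $\Omega$. Capacity plays no other role in this
note.
\end{remark}

\section{Unique continuation}\label{sec:ucp}

The next lemma is a special case of \cite[Theorem~1.2]{GSU20}. We prove it
directly, which is easy because the function has compact support. The method of
differentiating the kernel and approximating by polynomials is known; compare
\cite{IM20} and \cite[Corollary~2.9]{BS26}. The last step, with the Gaussian,
also appears in \cite[Section~3]{BS26}.

\begin{lemma}[Antilocality]\label{lem:ucp}
Let $W\subset\Omega_e$ be nonempty and open. If $v\in\Htil(\Omega)$ and
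$\E(v,\varphi)=0$ for all $\varphi\in C_c^\infty(W)$, then $v=0$.
\end{lemma}

\begin{proof}
Since $v\in L^1(\Omega)$ and $W\cap\overline\Omega=\emptyset$, the functions
\[
  F_k(x):=\int_\Omega\frac{v(y)}{|x-y|^{n+2s+2k}}\,dy,\qquad k=0,1,2,\dots,
\]
are smooth in $W$, and differentiation under the integral gives
\[
  \Delta F_k=(n+2s+2k)(2s+2k+2)F_{k+1}.
\]
By \eqref{eq:parts}, \eqref{eq:singular}, and Fubini's theorem,
$\E(v,\varphi)=-c_{n,s}\int_WF_0\varphi\,dx$ for $\varphi\in C_c^\infty(W)$.
Hence $F_0=0$ in $W$, and by induction $F_k=0$ in $W$ for all $k$. Therefore
\[
  \int_\Omega\frac{P(|x-y|^{-2})}{|x-y|^{n+2s}}\,v(y)\,dy=0
  \qquad\text{for all $x\in W$ and all polynomials $P$.}
\]
For fixed $x\in W$, the numbers $|x-y|^{-2}$ with $y\in\Omega$ lie in a compact
subinterval of $(0,\infty)$. Approximating $r\mapsto r^{-n/2-s}e^{-1/r}$
uniformly by polynomials on that interval, we obtain
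\[
  \int_\Omega e^{-|x-y|^2}v(y)\,dy=0,\qquad x\in W.
\]
The left side is real analytic in $x\in\R^n$, so it vanishes identically. It is
the convolution of $v$ with a Gaussian, whose Fourier transform has no zeros.
Thus $v=0$.
\end{proof}

\section{A barrier estimate}\label{sec:barrier}

From now on, let $0\le f_0\in C_c^\infty(\Omega_e)$ with $f_0\not\equiv0$, and
put
\[
  \gamma:=\frac{c_{n,s}\|f_0\|_{L^1(\R^n)}}
  {\diam(\Omega\cup\supp f_0)^{n+2s}}>0.
\]
As $f_0$ vanishes in $\Omega$, formula \eqref{eq:singular} gives, for every
potential $q$,
\begin{equation}\label{eq:tail}
  L_qf_0(x)=-c_{n,s}\int_{\R^n}\frac{f_0(y)}{|x-y|^{n+2s}}\,dy\le-\gamma,
  \qquad x\in\Omega.
\end{equation}

\begin{lemma}[Test functions as barriers]\label{lem:barrier}
Let $t>0$, and let $u$ be the obstacle state with potential $q$ and exterior
datum $tf_0$. If $\phi\in C_c^\infty(\Omega)$ satisfies $L_q\phi\le t\gamma$
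a.e.\ in $\Omega$, then $u\ge\phi$ a.e.\ in $\Omega$.
\end{lemma}

\begin{proof}
Set $z:=tf_0+\phi-u\in\Htil(\Omega)$. By Lemma~\ref{lem:positive-part}, the
function $u+z_+$ is admissible, so \eqref{eq:vi} gives $\B_q(u,z_+)\ge0$.
Together with \eqref{eq:parts} and \eqref{eq:tail}, this yields
\[
  \B_q(z,z_+)\le\B_q(tf_0+\phi,z_+)
  =\int_\Omega(tL_qf_0+L_q\phi)\,z_+\,dx\le0.
\]
Hence $z\le0$ by Lemma~\ref{lem:positive-part}. In $\Omega$ we have $z=\phi-u$.
\end{proof}

\section{Single-state recovery and global uniqueness}\label{sec:recovery}

\begin{theorem}[Recovery from one large datum]\label{thm:single}
Let $q_1,q_2$ be potentials, let $W\subset\Omega_e$ be nonempty and open, and
let
\begin{equation}\label{eq:threshold}
  t>\gamma^{-1}\|L_{q_1}\psi\|_{L^\infty(\Omega)}.
\end{equation}
If $\Lambda_{q_1,\psi}(tf_0)|_W=\Lambda_{q_2,\psi}(tf_0)|_W$, then $q_1=q_2$
a.e.\ in $\Omega$.
\end{theorem}

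\begin{proof}
Let $u_1,u_2$ be the two states. Their difference lies in $\Htil(\Omega)$, and
$\E(u_1-u_2,\cdot)$ vanishes on $C_c^\infty(W)$ by hypothesis.
Lemma~\ref{lem:ucp} gives $u_1=u_2=:u$.

Let $0\le\varphi\in C_c^\infty(\Omega)$. By \eqref{eq:threshold}, there is
$\eps>0$ with
\[
  \|L_{q_1}\psi\|_{L^\infty(\Omega)}
  +\eps\|L_{q_1}\varphi\|_{L^\infty(\Omega)}\le t\gamma.
\]
Lemma~\ref{lem:barrier} for $q_1$ then applies to $\phi=\psi+\eps\varphi$ and
to $\phi=\eps\varphi$. Thus
\begin{equation}\label{eq:two}
  u\ge\psi+\eps\varphi\quad\text{and}\quad u\ge\eps\varphi
  \qquad\text{a.e.\ in }\Omega.
\end{equation}

By the first inequality, $u\pm\eps\varphi\in\K_{tf_0,\psi}$. Inserting these
two functions in \eqref{eq:vi} for each potential gives
$\B_{q_1}(u,\varphi)=\B_{q_2}(u,\varphi)=0$, and hence
\[
  \int_\Omega(q_1-q_2)u\varphi\,dx=0.
\]
As $\varphi\ge0$ was arbitrary, $(q_1-q_2)u=0$ a.e.\ in $\Omega$. By the second
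inequality in \eqref{eq:two}, $u>0$ a.e.\ on $\{\varphi>0\}$, and countably
many such sets cover $\Omega$. Therefore $q_1=q_2$ a.e.\ in $\Omega$.
\end{proof}

We now obtain \cite[Theorem~5.5]{UZ26}, without its assumption that $s\ge1/4$
or that the potentials are continuous.

\begin{theorem}[Global uniqueness]\label{thm:global}
Suppose that $\Omega\subset\R^n$ is bounded and open, $0<s<1$,
$\psi\in C_c^\infty(\Omega)$, and $0\le q_1,q_2\in L^\infty(\Omega)$. Suppose
also that $W_1,W_2\subset\Omega_e$ are nonempty and open and that
$0\le f_0\in C_c^\infty(W_1)$, $f_0\not\equiv0$. If
\[
  \Lambda_{q_1,\psi}(tf_0)|_{W_2}=\Lambda_{q_2,\psi}(tf_0)|_{W_2}
\]
for all $t$ in an unbounded subset of $(0,\infty)$, for instance for all
$t\in\mathbb Q_+$, then $q_1=q_2$ a.e.\ in $\Omega$.
\end{theorem}

\begin{proof}
Since $L_{q_1}\psi$ is bounded, one of these amplitudes satisfies
\eqref{eq:threshold}. Apply Theorem~\ref{thm:single} with $W=W_2$.
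\end{proof}

Under an a priori bound $q\le M$, the amplitude can be fixed in advance: any
$t>\gamma^{-1}(\|(-\Delta)^s\psi\|_{L^\infty}+M\|\psi\|_{L^\infty})$ will do.
The following remark, which is not part of the proof, shows that it cannot be
fixed without such a bound.

\begin{remark}[Large amplitudes are necessary]
Assume that $\psi$ is positive somewhere, and let $T>0$. We construct two
distinct smooth potentials that have the same states for all $0<t\le T$.

Choose $\chi\in C_c^\infty(\{\psi>0\})$ with $0\le\chi\le1$ and $\chi=1$ on a
ball $B$. Choose $0\le\eta\in C_c^\infty(\R^n)$ with
$\eta=\|\psi\|_{L^\infty}$ on $\overline\Omega$. Then
$g:=\chi\psi+(1-\chi)\eta$ satisfies $g\ge\psi_+$ in $\R^n$, $g>0$ on
$\overline\Omega$, and $g=\psi$ on $B$. Let $q_1$ be a positive constant so
large that $L_{q_1}(tf_0+g)\ge0$ in $\Omega$ for all $0<t\le T$.

Fix such a $t$, let $u$ be the state for $q_1$ and $tf_0$, and set
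$z:=u-tf_0-g$. The conclusions of Lemma~\ref{lem:positive-part} hold for this
$z$. To see this, repeat its proof with $z_k=w_k-g$, where
$w_k\in C_c^\infty(\Omega)$ converges to $u-tf_0$, and note that
$\supp(z_k)_+\subset\supp w_k$ because $g\ge0$. The function
$u-z_+=\min(u,tf_0+g)$ is admissible, so
\[
  \B_{q_1}(z,z_+)=\B_{q_1}(u,z_+)-\int_\Omega z_+\,L_{q_1}(tf_0+g)\,dx\le0.
\]
Hence $u\le g$ in $\Omega$, and in particular $u=\psi$ on $B$. Now put
$q_2:=q_1+p$ with $0\le p\in C_c^\infty(B)$, $p\not\equiv0$. For every
$v\in\K_{tf_0,\psi}$,
\[
  \B_{q_2}(u,v-u)=\B_{q_1}(u,v-u)+\int_Bp\,\psi\,(v-\psi)\,dx\ge0.
\]
So $u$ is also the state for $q_2$, and
$\Lambda_{q_1,\psi}(tf_0)=\Lambda_{q_2,\psi}(tf_0)$ in $\Omega_e$ for all
$0<t\le T$.
\end{remark}

\end{document}
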